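\documentclass[10pt,twoside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\LDA}{\mathrm{LDA}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\dopu}{{:}\allowbreak\ }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Lipschitz slices and the Bishop-Phelps theorem]{Lipschitz slices and the Bishop-Phelps theorem for Lipschitz functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}


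\begin{abstract}
We characterize the Banach spaces on which the directionally norm attaining Lipschitz functionals are dense. Density holds for every equivalent norm if and only if the space has the Radon-Nikod\'{y}m property. On $c_0$, and on every separable space with the Daugavet property, there is a Lipschitz functional of norm one at distance one from all the directionally norm attaining ones.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the work of V.~Kadets, M.~Mart\'{\i}n, J.~Mer\'{\i}, and D.~Werner \cite{KMMW}, who attached slices of the unit sphere to non-linear Lipschitz functionals. They showed that these sets can replace ordinary slices in the study of the Daugavet equation, and the method was developed further in \cite{Spear}. The question on the Lipschitz numerical index which closes \cite{KMMW} has been studied in \cite{CJT,PH}, and we do not address it here.

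We ask instead how far the analogy between linear and Lipschitz slices goes. The Bishop-Phelps theorem \cite{BP} says that, for a dense set of linear functionals, all the slices determined by the functional have a common point. Our aim is to determine the spaces for which the same is true of Lipschitz functionals.

We begin with the definitions and with what is known. All Banach spaces are real and non-zero, and $B_X$, $S_X$, and $X^*$ denote the closed unit ball, the unit sphere, and the dual of $X$. The space $\Lip_0(X)$ consists of the Lipschitz functions $f\dopu X\longrightarrow\R$ with $f(0)=0$, the norm $\|f\|$ being the Lipschitz constant. For $\eps>0$, the \emph{Lip-slices} of $f$ are the sets
\[
S(S_X,f,\eps):=\left\{\frac{x-y}{\|x-y\|}\dopu x\neq y,\ \frac{f(x)-f(y)}{\|x-y\|}>\|f\|-\eps\right\}.
\]
Following V.~Kadets, M.~Mart\'{\i}n, and M.~Soloviova \cite{KMS}, we say that $f$ \emph{attains its norm directionally}, and write $f\in\DA(X)$, if there are $u\in S_X$ and pairs $x_n\neq y_n$ such that
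\[
\frac{x_n-y_n}{\|x_n-y_n\|}\longrightarrow u
\qquad\text{and}\qquad
\frac{f(x_n)-f(y_n)}{\|x_n-y_n\|}\longrightarrow\|f\|.
\]
If, in addition, $(x_n)$ and $(y_n)$ can be chosen with a common limit, then $f$ attains its norm \emph{locally directionally}, and we write $f\in\LDA(X)$. For linear functionals both notions reduce to the usual one. We shall see that $f\in\DA(X)$ exactly when the Lip-slices of $f$ have a common point.

It is shown in \cite{KMS} that the functionals which attain their Lipschitz constant at a pair of points are never dense in $\Lip_0(X)$. Directional attainment was introduced there as the weaker notion for which a Bishop-Phelps theorem could be expected, and such a theorem was proved for uniformly convex spaces. The case of a general space was left open. Related notions for vector-valued maps are studied in \cite{Godefroy,CCM}, where the range space may be an obstruction to density. As far as we know, no space $X$ was known for which $\DA(X)$ fails to be dense in $\Lip_0(X)$.

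Our main result, Theorem~\ref{thm:main}, is that $\DA(X)$ is dense if and only if every continuous seminorm on $X$ has arbitrarily small \emph{linear} perturbations which attain their supremum on $S_X$. Thus the freedom to perturb by arbitrary Lipschitz functions gives no advantage. The proof rests on the construction, in Section~\ref{sec:2}, of a functional which oscillates with the largest admissible slope near every segment. In Section~\ref{sec:3} we prove the characterization and deduce that the scalar Lipschitz problem is at least as demanding as the linear problem for all range spaces together: if $\DA(X)$ is dense, then $X$ has Lindenstrauss' property~A. We also show that the Radon-Nikod\'{y}m property is equivalent to the density of $\DA(X)$, and to that of $\LDA(X)$, for every equivalent norm. Finally, Section~\ref{sec:4} deals with $c_0$ and with separable spaces with the Daugavet property, such as $C[0,1]$ and $L_1[0,1]$. On each of them there is a norm-one $f\in\Lip_0(X)$ which satisfies the Daugavet-type equation
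\[
\|f+h\|=1+\|h\|\qquad\text{for every }h\in\DA(X).
\]

Two more pieces of notation will be used. The closed convex hull of a set $A$ is $\cconv(A)$, and $\|f|_U\|$ is the Lipschitz constant of $f$ on a set $U$.

\section{Lipschitz slices and oscillating functionals}\label{sec:2}

For $f\in\Lip_0(X)$ and $v\in X$ we put
\[
D_f(v):=\sup\left\{\frac{f(x+tv)-f(x)}{t}\dopu x\in X,\ t>0\right\}.
\]
The following lemma is elementary. The convexity of $D_f$ is a reformulation of the fundamental lemma of \cite{KMMW}, according to which a set $A\subset S_X$ meets a Lip-slice whenever $\cconv(A)$ does.

\begin{lemma}\label{lem:D}
Let $f,g\in\Lip_0(X)$ and $x^*\in X^*$.
\begin{enumerate}
\item[(a)] $D_f$ is continuous and sublinear, and $\sup_{S_X}D_f=\|f\|$.
\item[(b)] $D_{f+g}\leq D_f+D_g$, $D_{f+x^*}=D_f+x^*$, and $D_{-f}(v)=D_f(-v)$.
\item[(c)] $S(S_X,f,\eps)=\{u\in S_X\dopu D_f(u)>\|f\|-\eps\}$.
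\item[(d)] $f\in\DA(X)$ if and only if $D_f(u)=\|f\|$ for some $u\in S_X$, that is, if and only if the Lip-slices of $f$ have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $x$ to $x+t(v+w)$ through the point $x+tv$, we get $D_f(v+w)\leq D_f(v)+D_f(w)$. Clearly $D_f$ is positively homogeneous and $|D_f(v)|\leq\|f\|\|v\|$, so it is continuous. The rest of (a), as well as (b) and (c), is immediate from the definitions, and (d) follows from the continuity of $D_f$.
\end{proof}

If $p$ is a norm with $D_f\leq p$, then (b) gives
\begin{equation}\label{eq:easy}
D_h\leq D_{h-\kappa f}+\kappa p\qquad\bigl(h\in\Lip_0(X),\ \kappa\geq0\bigr).
\end{equation}
Our main tool is a functional $f$ for which the right-hand side is still bounded by $\|h\|$ on the unit sphere, for suitable $\kappa$.

\begin{lemma}[Key lemma]\label{lem:key}
Let $X$ be an infinite-dimensional Banach space and let $p$ be an equivalent norm on $X$ with $\sup_{S_X}p=1$. Then there is $f\in\Lip_0(X)$, with $\|f\|=1$ and $D_f\leq p$, such that
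\[
D_{h-\kappa f}(v)+\kappa p(v)\leq\|h\|
\]
whenever $h\in\Lip_0(X)$, $v\in S_X$, and $\kappa\in\R$ satisfy
\begin{equation}\label{eq:kappa}
2\kappa\leq1+\frac{\|h\|-\|h-f\|}{p(v)}.
\end{equation}
\end{lemma}

The functional is provided by a preliminary lemma. It is in the spirit of known results which say that a typical $1$-Lipschitz map stretches as much as it can \cite{BW,KSS,Bate}. We need a version for all segments of a possibly non-separable space, so we give the proof. For a segment $I=[x,y]$ and $m\in\N$, we write
\[
V_m(f,I):=\sup\sum_{i=1}^m|f(z_i)-f(z_{i-1})|,
\]
where the supremum is over the points $x=z_0,z_1,\dots,z_m=y$ taken in order along $I$, repetitions being allowed.

\begin{lemma}\label{lem:osc}
Let $X$ be an infinite-dimensional Banach space with an equivalent norm $p$. There is $f\in\Lip_0(X)$, $1$-Lipschitz with respect to $p$, with the following property: for all $x,y\in X$ and $\eta>0$, there are $x',y'\in X$ and $m\in\N$ such that
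\[
p(x'-x)<\eta,\qquad p(y'-y)<\eta,\qquad V_m\bigl(f,[x',y']\bigr)>p(y'-x')-\eta.
\]
\end{lemma}

\begin{proof}
In this proof all distances, lengths, and Lipschitz constants on $X$ refer to $p$, and $|I|$ is the length of a segment $I$. Let $\Gamma$ be the density character of $X$, regarded as an initial ordinal, and let $\{(x_\alpha,y_\alpha)\dopu\alpha<\Gamma\}$ be dense in $X\times X$.

Fix $n\in\N$. We first separate the segments $[x_\alpha,y_\alpha]$ by small translations. Suppose that $w_\beta$ has been chosen for $\beta<\alpha$, and let $Z_\alpha$ be the closed linear span of these vectors and of all $x_\beta,y_\beta$ with $\beta\leq\alpha$. This subspace is proper: it is finite-dimensional if $\Gamma$ is countable, and has density character less than $\Gamma$ otherwise. By Riesz's lemma there is $w_\alpha$ with $p(w_\alpha)=1/n$ and $\dist(w_\alpha,Z_\alpha)\geq1/(2n)$. The members of the family
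\[
\mathcal I_n:=\bigl\{[x_\alpha+w_\alpha,\,y_\alpha+w_\alpha]\dopu p(y_\alpha-x_\alpha)\leq n\bigr\}
\]
are then at distance at least $1/(2n)$ from each other.

Let $\mathcal L$ be the complete metric space of all bounded $1$-Lipschitz functions on $X$, with the uniform metric, and put
\[
\mathcal U_n:=\bigcup_{m\in\N}\Bigl\{f\in\mathcal L\dopu\sup_{I\in\mathcal I_n}\bigl(|I|-V_m(f,I)\bigr)<\frac1n\Bigr\}.
\]
This set is open, because $|V_m(f,I)-V_m(g,I)|\leq2m\|f-g\|_\infty$.

Let us show that it is dense. The functions in $\mathcal L$ with Lipschitz constant less than $1$ are dense, so it suffices to approximate a $(1-\theta)$-Lipschitz function $g\in\mathcal L$, where $0<\theta<1$. Given $\delta>0$, choose $k\in\N$ with
\[
\frac{2n}{k}\leq\min\Bigl\{\delta,\frac{\theta}{2n}\Bigr\}.
\]
Divide each $I\in\mathcal I_n$ into $k$ equal parts, let $N$ be the set of all the division points (end points included), and define
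\[
\widetilde g(z):=\min\Bigl\{g(z)+\delta,\ \inf_{q\in N}\bigl(g(q)+p(z-q)\bigr)\Bigr\}.
\]
Then $\widetilde g\in\mathcal L$ and $g\leq\widetilde g\leq g+\delta$.

Let $q_0,q_1$ be consecutive division points of some $I\in\mathcal I_n$. For $z\in[q_0,q_1]$ put
\[
\tau(z):=\min_{j=0,1}\bigl(g(q_j)+p(z-q_j)\bigr),
\]
and observe that $\tau(z)\leq g(z)+2n/k\leq g(z)+\delta$. If $q\in N\cap I$, then one of the points $q_j$ lies between $q$ and $z$, so
\[
g(q)+p(z-q)=g(q)+p(q_j-q)+p(z-q_j)\geq g(q_j)+p(z-q_j)\geq\tau(z).
\]
If $q\in N\setminus I$, then
\[
g(q)+p(z-q)\geq g(z)+\theta\,p(z-q)\geq g(z)+\frac{\theta}{2n}\geq\tau(z).
\]
Hence $\widetilde g=\tau$ on $[q_0,q_1]$. On this segment $\tau$ first increases with slope $1$ and then decreases with slope $-1$. It follows that $V_{2k}(\widetilde g,I)=|I|$ for every $I\in\mathcal I_n$, and so $\widetilde g\in\mathcal U_n$.

By Baire's theorem there is $f\in\bigcap_n\mathcal U_n$. Given $x,y$, and $\eta$, we take $(x_\alpha,y_\alpha)$ close to $(x,y)$ and then the corresponding member of $\mathcal I_n$ for a large $n$. This shows that $f-f(0)$ has the required property.
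\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $f$ be given by Lemma~\ref{lem:osc}. Then $D_f\leq p$, so $\|f\|\leq1$. Since $V_m(f,[x',y'])\leq\|f\|\|y'-x'\|$, the lemma also gives $p\leq\|f\|\,\|\cdot\|$. Therefore $\|f\|=1$.

Fix $h\in\Lip_0(X)$ and put $M=\|h\|$ and $d=\|h-f\|$, so that $|M-d|\leq1$. Choose $K$ with $\|\cdot\|\leq Kp$. For $x\neq y$ we write
\[
w=y-x,\qquad\Delta f=f(y)-f(x),\qquad\Delta h=h(y)-h(x),\qquad\beta=1+(M-d)\frac{\|w\|}{p(w)}.
\]
We claim that
\begin{equation}\label{eq:claim}
M\|w\|-\Delta h\geq\frac{\beta}{2}\,\bigl(p(w)-\Delta f\bigr).
\end{equation}

Suppose first that there is a partition $z_0,\dots,z_m$ of $[x,y]$ for which the increments $a_i=f(z_i)-f(z_{i-1})$ satisfy $\sum_i|a_i|>p(w)-\eta$. Let $s\in[0,1]$ be the proportion of the segment occupied by the pieces with $a_i<0$, and let $V=\sum_{a_i<0}|a_i|$. Since $\sum_i|a_i|=\Delta f+2V$ and $\sum_i|a_i|\leq p(w)$, we have
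\begin{equation}\label{eq:V}
\bigl|2V-\bigl(p(w)-\Delta f\bigr)\bigr|\leq\eta.
\end{equation}
Besides, $V\leq s\,p(w)$ and $\sum_i|a_i|\leq V+(1-s)p(w)$, so
\begin{equation}\label{eq:s}
0\leq s\,p(w)-V\leq\eta.
\end{equation}
On the pieces with $a_i<0$ we estimate the increment of $h$ by writing $h=f+(h-f)$, and on the other pieces we use its Lipschitz constant. This gives
\[
\Delta h\leq-V+s\,d\,\|w\|+(1-s)M\|w\|.
\]
By \eqref{eq:s}, \eqref{eq:V}, and the bound $|\beta|\leq1+K$, it follows that
\begin{align*}
M\|w\|-\Delta h&\geq V+s(M-d)\|w\|\\
&=\beta V+(M-d)\frac{\|w\|}{p(w)}\bigl(s\,p(w)-V\bigr)\\
&\geq\frac{\beta}{2}\bigl(p(w)-\Delta f\bigr)-(1+2K)\eta.
\end{align*}
By Lemma~\ref{lem:osc}, every pair $x\neq y$ is a limit of pairs to which this estimate applies with $\eta\to0$. Both sides of \eqref{eq:claim} are continuous in $(x,y)$, so the claim is proved.

Now let $v\in S_X$ and $\kappa$ satisfy \eqref{eq:kappa}, and apply \eqref{eq:claim} with $y=x+tv$, $t>0$. Then $\beta/2\geq\kappa$ and $p(w)-\Delta f\geq0$, whence
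\[
\Delta h-\kappa\,\Delta f\leq t\bigl(M-\kappa p(v)\bigr).
\]
It remains to divide by $t$ and take the supremum over $x$ and $t$.
\end{proof}

\section{The Bishop-Phelps theorem for Lipschitz functionals}\label{sec:3}

We can now prove the main result of the paper.

\begin{theorem}\label{thm:main}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\DA(X)$ is dense in $\Lip_0(X)$.
\item[(ii)] For every continuous seminorm $q$ on $X$ and every $\eps>0$, there is $x^*\in X^*$ with $\|x^*\|<\eps$ such that $q+x^*$ attains its supremum on $S_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Given $f\in\Lip_0(X)$ and $\eps>0$, apply (ii) to the seminorm $q(v)=\max\{D_f(v),D_f(-v)\}$. Let $q+x^*$ attain its supremum $M$ on $S_X$ at $u$. Then $q-x^*$ attains the same supremum at $-u$. Replacing $(u,x^*)$ by $(-u,-x^*)$ if necessary, we may therefore assume that $q(u)=D_f(u)$. On $S_X$ we have
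\[
D_{f+x^*}=D_f+x^*\leq q+x^*\leq M,
\]
with equality at $u$. So $f+x^*\in\DA(X)$ by Lemma~\ref{lem:D}.

(i)$\Rightarrow$(ii). By compactness we may assume that $X$ is infinite-dimensional. The case $q=0$ is trivial, so we may also assume that $\sup_{S_X}q=1$. Let $f$ be the functional which Lemma~\ref{lem:key} associates to the norm $p=\frac12(q+\|\cdot\|)$. By (i), there is $h\in\DA(X)$ with
\[
d:=\|h-f\|<\min\{1/2,\,\eps/8\}.
\]
Put $M=\|h\|$ and $\kappa=\frac12(1+M-d)$, and take $u\in S_X$ with $D_h(u)=M$. Since $1-d\leq M\leq1+d$, we have $M-d>0$ and $1-d\leq\kappa\leq1$. As $p\leq1$ on $S_X$, condition \eqref{eq:kappa} holds for every $v\in S_X$. Hence
\[
D_{h-\kappa f}+\kappa p\leq M\qquad\text{on }S_X,
\]
and \eqref{eq:easy} shows that equality holds at $u$.

By the Hahn-Banach theorem, there is a linear functional $y^*\leq D_{h-\kappa f}$ with $y^*(u)=D_{h-\kappa f}(u)$. Then $\kappa p+y^*\leq M$ on $S_X$, again with equality at $u$, and
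\[
\|y^*\|\leq\|h-\kappa f\|\leq d+(1-\kappa)\leq2d.
\]
Put $x^*=2y^*/\kappa$, so that $\|x^*\|\leq8d<\eps$. On $S_X$ we have $q+x^*=\frac2\kappa(\kappa p+y^*)-1$, and this function attains its supremum at $u$.
\end{proof}

Recall from \cite{Lin} that $X$ has \emph{property~A} if, for every Banach space $Y$, the norm attaining operators are dense in the space of bounded linear operators from $X$ to $Y$.

\begin{corollary}\label{cor:A}
If $\DA(X)$ is dense in $\Lip_0(X)$, then every bounded linear operator defined on $X$ has arbitrarily small perturbations of rank at most one which attain their norm. In particular, $X$ has property~A.
\end{corollary}

\begin{proof}
Let $T\dopu X\longrightarrow Y$ be a non-zero operator, and apply Theorem~\ref{thm:main} to $q(v)=\|Tv\|$. Let $q+x^*$ attain its supremum $M$ on $S_X$ at $u$. By symmetry, $q+|x^*|\leq M$ on $S_X$. Choose $y\in S_Y$ with $Tu=\|Tu\|y$. The operator $v\longmapsto Tv+x^*(v)y$ has norm at most $M$, and it maps $u$ to $My$.
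\end{proof}

J.~Lindenstrauss \cite{Lin} proved that, if a space with property~A has an equivalent locally uniformly rotund norm, then its unit ball is the closed convex hull of its strongly exposed points. Every separable space has such a norm, so we obtain a geometric obstruction.

\begin{corollary}
If $X$ is separable and $\DA(X)$ is dense in $\Lip_0(X)$, then $B_X$ is the closed convex hull of its strongly exposed points.
\end{corollary}

The density of $\DA(X)$ depends on the norm. Recall that $X$ has \emph{property~$\alpha$} if there are $r<1$ and a family $(a_\lambda,a_\lambda^*)$ in $S_X\times S_{X^*}$ such that $a_\lambda^*(a_\lambda)=1$, $|a_\lambda^*(a_\mu)|\leq r$ for $\lambda\neq\mu$, and $B_X=\cconv\{\pm a_\lambda\}$. Given a continuous seminorm $q$ and $\eps>0$, choose $\lambda$ with $q(a_\lambda)>\sup_{S_X}q-\eps(1-r)$. The convex function $q+\eps a_\lambda^*$ is larger at $a_\lambda$ than at every other point $\pm a_\mu$, so it attains its supremum on $B_X$ at $a_\lambda$. Thus property~$\alpha$ implies condition (ii) of Theorem~\ref{thm:main}. By a theorem of W.~Schachermayer \cite{Sch}, every separable space has an equivalent norm with property~$\alpha$.

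The next result identifies the spaces for which the choice of the norm does not matter. It is the counterpart, for scalar Lipschitz functions, of the theorem of J.~Bourgain \cite{Bourgain} and R.~Huff \cite{Huff} for linear operators.

\begin{theorem}\label{thm:RNP}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has the Radon-Nikod\'{y}m property.
\item[(ii)] For every equivalent norm on $X$, $\LDA(X)$ is dense in $\Lip_0(X)$.
\item[(iii)] For every equivalent norm on $X$, $\DA(X)$ is dense in $\Lip_0(X)$.
\end{enumerate}
\end{theorem}

We shall use the Bourgain-Stegall variational principle \cite{Bourgain,Stegall}. It says that, if $X$ has the Radon-Nikod\'{y}m property and $q$ is bounded and continuous on $B_X$, then there are $x^*\in X^*$ of arbitrarily small norm such that $q+x^*$ has a \emph{strong} maximum on $B_X$, meaning that all maximizing sequences converge. The implication (i)$\Rightarrow$(iii) is a direct application of this principle, and we claim no novelty for it. The local statement needs an iteration, of which the following lemma is one step.

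\begin{lemma}\label{lem:step}
Let $X$ have the Radon-Nikod\'{y}m property, and let $f\in\Lip_0(X)$, $\eps>0$, and an open ball $U$ satisfy $\|f|_U\|>\|f\|-\eps$. Then there are $\widetilde f\in\Lip_0(X)$, $\widetilde\eps\in(0,\eps/2)$, $u\in S_X$, and an open ball $\widetilde U\subset U$ of diameter less than $\eps$ such that:
\begin{enumerate}
\item[(a)] $\|\widetilde f-f\|\leq2\eps$ and $\|\widetilde f|_{\widetilde U}\|>\|\widetilde f\|-\widetilde\eps$;
\item[(b)] if $x,y\in U$ and $\widetilde f(x)-\widetilde f(y)>\bigl(\|\widetilde f\|-10\widetilde\eps\bigr)\|x-y\|$, then $(x-y)/\|x-y\|$ lies within $\eps$ of $u$ or of $-u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
q(v):=\sup\left\{\frac{|f(x+tv)-f(x)|}{t}\dopu t>0,\ x\in U,\ x+tv\in U\right\}.
\]
This function is subadditive: a segment in $U$ with direction $v+w$ can be replaced by a polygonal line in $U$ with the same end points and with short steps in the directions $v$ and $w$. So $q$ is a continuous seminorm, and $\sup_{S_X}q=\|f|_U\|$.

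Choose $x^*$ with $\|x^*\|<\eps$ such that $q+x^*$ has a strong maximum $M_0$ on $B_X$, at a point $u$. By symmetry, $M_0=\sup_{B_X}(q+|x^*|)$ and $x^*(u)\geq0$. We have $M_0>0$, since otherwise $q+x^*$ would vanish identically, and so $u\in S_X$. Because the maximum is strong, there is $\widetilde\eps\in(0,\eps/2)$ such that, for $v\in S_X$,
\begin{equation}\label{eq:strong}
q(v)+|x^*(v)|>M_0-11\widetilde\eps\quad\Longrightarrow\quad\min\{\|v-u\|,\|v+u\|\}<\eps.
\end{equation}
Consider the equivalent norm $\rho=|x^*|+\eps\|\cdot\|$, and put
\[
M:=M_0+\eps=q(u)+\rho(u).
\]
Then $M\geq\|f|_U\|+\eps>\|f\|$.

There are a segment $[x_0,x_0+tu]\subset U$, $t>0$, and a sign $\sigma$ with
\[
\sigma\bigl(f(x_0+tu)-f(x_0)\bigr)>t\bigl(q(u)-\widetilde\eps\bigr).
\]
One of the two halves of this segment satisfies the corresponding inequality. By repeated bisection, we may therefore assume that the closed set
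\[
C:=\{x\in X\dopu\rho(x-x_0)\leq t\rho(u)\}
\]
is contained in an open ball $\widetilde U\subset U$ of diameter less than $\eps$. Define, up to an additive constant,
\[
\widetilde f(x):=f(x)+\sigma\min\{\rho(x-x_0),\,t\rho(u)\}.
\]
Then $\|\widetilde f-f\|\leq2\eps$, and for $x,y\in U$ we have
\begin{equation}\label{eq:local}
|\widetilde f(x)-\widetilde f(y)|\leq q(x-y)+\rho(x-y)\leq M\|x-y\|.
\end{equation}
On the open set $X\setminus C$, the function $\widetilde f-f$ is constant. Hence $\widetilde f$ is locally $M$-Lipschitz on the whole of $X$, and so $\|\widetilde f\|\leq M$. On the other hand,
\[
\sigma\bigl(\widetilde f(x_0+tu)-\widetilde f(x_0)\bigr)>t(M-\widetilde\eps).
\]
This proves (a) and shows that $\|\widetilde f\|>M-\widetilde\eps$. Now (b) follows from \eqref{eq:local} and \eqref{eq:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RNP}]
(i)$\Rightarrow$(ii). The Radon-Nikod\'{y}m property does not depend on the norm, so it is enough to consider the given one. Fix $f_1\in\Lip_0(X)$ and $\eps_1>0$, and choose an open ball $U_1$ with $\|f_1|_{U_1}\|>\|f_1\|-\eps_1$. Applying Lemma~\ref{lem:step} to $(f_k,\eps_k,U_k)$, we obtain recursively $(f_{k+1},\eps_{k+1},U_{k+1})$ and $u_k\in S_X$. We have $\|f_j-f_k\|\leq4\eps_k$ for $j\geq k$, so $(f_k)$ converges to some $g$ with $\|g-f_1\|\leq4\eps_1$.

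Choose distinct $x_j,y_j\in U_j$ with
\[
f_j(x_j)-f_j(y_j)>\bigl(\|f_j\|-\eps_j\bigr)\|x_j-y_j\|.
\]
The sequences $(x_j)$ and $(y_j)$ have a common limit, and the difference quotients of $g$ at these pairs tend to $\|g\|$. For $j\geq k+1$ we have
\[
f_{k+1}(x_j)-f_{k+1}(y_j)>\bigl(\|f_{k+1}\|-9\eps_{k+1}\bigr)\|x_j-y_j\|.
\]
By part (b) of the lemma, $(x_j-y_j)/\|x_j-y_j\|$ then lies within $\eps_k$ of $\pm u_k$. Thus these directions form a totally bounded set, and a subsequence of them converges. So $g\in\LDA(X)$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). By Corollary~\ref{cor:A}, $X$ has property~A in every equivalent norm. By the theorem of Bourgain and Huff \cite{Bourgain,Huff}, a space without the Radon-Nikod\'{y}m property has an equivalent norm in which property~A fails.
\end{proof}

\section{Spaces with the Daugavet property}\label{sec:4}

A Banach space has the \emph{Daugavet property} \cite{KSSW} if $\|\Id+T\|=1+\|T\|$ for every rank-one operator $T$ on it. It is proved in \cite{KMMW} that, in such a space, Lip-slices satisfy the same geometric condition as linear slices. We now show that, as regards norm attainment, the two kinds of slices are as different as they can be.

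\begin{theorem}\label{thm:Daugavet}
Let $X$ be $c_0$ or a separable Banach space with the Daugavet property. Then there is $f\in\Lip_0(X)$ with $\|f\|=1$ such that
\[
\|f+h\|=1+\|h\|\qquad\text{for every }h\in\DA(X).
\]
In particular, the distance from $f$ to $\DA(X)$ is $1$.
\end{theorem}

Apart from separability, the only property of $X$ that we shall use is the following one.

\begin{lemma}\label{lem:far}
Let $X$ be $c_0$ or a space with the Daugavet property. For every finite-dimensional subspace $F\subset X$ and every $\eta>0$,
\[
B_X=\cconv\bigl(\{v\in S_X\dopu\dist(v,F)\geq1-\eta\}\bigr).
\]
\end{lemma}

\begin{proof}
If $X$ has the Daugavet property, then by \cite[Lemma~2.8]{KSSW} every slice of $B_X$ contains a unit vector $v$ with $\|y+v\|\geq(1-\eta)(\|y\|+1)$ for all $y\in F$. The Hahn-Banach theorem gives the result.

In $c_0$, take a finitely supported $u\in B_X$. Choose $k$ outside its support and so large that $|y(k)|\leq\eta$ for all $y\in F$ with $\|y\|\leq2$. The unit vectors $u\pm e_k$ are at distance at least $1-\eta$ from $F$, and $u$ is their midpoint.
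\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Daugavet}]
Let $(F_n)$ be an increasing sequence of finite-dimensional subspaces with dense union, and define an equivalent norm by
\[
p(v):=\frac12\|v\|+\frac12\sup_{n\in\N}\Bigl(1-\frac1n\Bigr)\dist(v,F_n).
\]
Since $\dist(v,F_n)\to0$, we have $p(v)<1$ for every $v\in S_X$. On the other hand, Lemma~\ref{lem:far} shows that the sets
\[
A_\eta:=\{v\in S_X\dopu p(v)>1-\eta\}
\]
satisfy $\cconv(A_\eta)=B_X$ for every $\eta>0$. In particular $\sup_{S_X}p=1$. Let $f$ be the functional given by Lemma~\ref{lem:key}.

Take $h\in\DA(X)$ and $u\in S_X$ with $D_h(u)=\|h\|$, and suppose that $\|h-f\|<1+\|h\|$. Choose $\kappa>0$ with
\[
2\kappa<1+\|h\|-\|h-f\|.
\]
If $\eta$ is small enough, then \eqref{eq:kappa} holds for every $v\in A_\eta$, and hence
\[
D_{h-\kappa f}(v)\leq\|h\|-\kappa(1-\eta)\qquad(v\in A_\eta).
\]
As $D_{h-\kappa f}$ is convex and continuous, this inequality extends to $\cconv(A_\eta)=B_X$. Letting $\eta\to0$, we get $D_{h-\kappa f}(u)\leq\|h\|-\kappa$. By \eqref{eq:easy},
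\[
\|h\|=D_h(u)\leq\|h\|-\kappa+\kappa p(u)<\|h\|,
\]
which is a contradiction. Thus $\|h-f\|=1+\|h\|$ for every $h\in\DA(X)$. The set $\DA(X)$ is symmetric by Lemma~\ref{lem:D}, and the theorem follows.
\end{proof}

Corollary~\ref{cor:A} places the density of $\DA(X)$ between the Radon-Nikod\'{y}m property and property~A. It is strictly weaker than the former, as a renorming of $c_0$ with property~$\alpha$ shows. We have not been able to decide whether it is equivalent to the latter.

\begin{question}
Let $X$ be a Banach space with property~A. Is $\DA(X)$ dense in $\Lip_0(X)$?
\end{question}

\end{document}
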